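\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\im}{Im}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\fH}{\mathfrak H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\NL}{\widetilde{\mathsf{NL}}}
\newcommand{\dd}{\mathrm d}
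\newcommand{\ee}{\mathbf e}
\newcommand{\mm}{\mathbf m}

\title[Modularity of Noether--Lefschetz cycles]{A short proof of the modularity of Noether--Lefschetz cycles on $\cA_g(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14K10, 11F27; Secondary 14C25}

\begin{document}
\begin{abstract}
For $g\geq2$, the cohomology classes of the $d$-elliptic Noether--Lefschetz cycles on $\cA_g(N)$ are the coefficients of a vector-valued modular form of weight $2g$. We give a short proof of this recent theorem at every level, constant term included. We integrate the Kudla--Millson theta form over a truncated modular curve. The terms that fail to decay at the cusp depend only on $\im\tau$, and the transformation law under $\tau\mapsto-1/\tau$ forces their total to converge. They therefore need not be estimated there, and no boundary has to be capped off.
\end{abstract}
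\maketitle

\section{Introduction}

Let $\NL_{g,d}$ be the stack of homomorphisms $h:E\to A$ from an elliptic curve to a principally polarized abelian $g$-fold such that the polarization pulls back to degree $d\geq1$. It is proper over $\cA_g$ and defines a class $\alpha_d\in H^{2g-2}(\cA_g,\Q)$. Put $\alpha_0=(-1)^g\lambda_{g-1}/24$, where $\lambda_j$ is the $j$th Chern class of the Hodge bundle $\E_g$, and let $q=e^{2\pi i\tau}$. The following is the cohomological form of a conjecture of Greer and Lian \cite[Conjecture 1]{GL}.

\begin{theorem}\label{thm:one}
If $g\geq2$, then $\sum_{d\geq0}\alpha_dq^d$ lies in $H^{2g-2}(\cA_g,\Q)\otimes M_{2g}(\SL_2(\Z),\Q)$.
\end{theorem}

It was proved independently by Yao \cite{Yao}, by Garc\'ia, Greer and Iribar L\'opez \cite{GGI}, and by Cheek, Tamura and Xia. The purpose of this note is to give a simpler proof.

\subsection*{The statement with level structure}
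Let $A_N=\Hom((\Z/N\Z)^2,(\Z/N\Z)^{2g})$. For $b\in A_N$, the stack $\NL^b_{g,d}(N)$ parametrizes $h:E\to A$ as above, together with full symplectic level-$N$ structures on $E$ and $A$ in which $h$ acts on $N$-torsion by $b$. Its proper map to $\cA_g(N)$ (see \cite[\S3]{GL}) defines $\alpha_{d,b}(N)\in H^{2g-2}(\cA_g(N),\Q)$. With $m_N=|\SL_2(\Z/N\Z)|$, put $\alpha_{0,b}(N)=\delta_{b,0}\,m_N(-1)^g\lambda_{g-1}/24$. Write $M_{2g}(\rho,\Q)$ for the holomorphic modular forms of weight $2g$ with rational coefficients for the Weil representation $\rho$ of $A_N$, which is recalled in \S\ref{sub:theta}. We prove Yao's refinement \cite[Theorem 1.2]{Yao}, of which Theorem \ref{thm:one} is the case $N=1$.

\begin{theorem}\label{thm:main}
If $g\geq2$ and $N\geq1$, then
\[
F_N(\tau)=\sum_{d\geq0}\sum_{b\in A_N}\alpha_{d,b}(N)\,q^{d/N}\ee_b\ \in\ H^{2g-2}(\cA_g(N),\Q)\otimes M_{2g}(\rho,\Q).
\]
Hence every component of $F_N$ is modular of weight $2g$ for $\Gamma(N)$.
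\end{theorem}

\subsection*{Relation to earlier work}
Greer and Lian \cite{GL} recognized the Noether--Lefschetz cycles on $\cA_1(N)\times\cA_g(N)$ as pullbacks of the special cycles of Kudla and Millson \cite{KM}. The difficulty is to push them forward along the noncompact curve $\cA_1(N)$.

Yao truncates the curve and caps off the resulting chains in a Borel--Serre face of an orthogonal arithmetic manifold. The caps come from a spectral sequence and a theorem of Li and Sun \cite{LS} on the cohomology of congruence subgroups of $\GL_{2g}(\Z)$. Garc\'ia, Greer and Iribar L\'opez, whose theorem is stated at level one, write the Kudla--Millson form and its Green currents explicitly in the Mathai--Quillen formalism. They then extend the properties of this form across the cusp by estimates. According to \cite{GGI}, Cheek, Tamura and Xia use similar ideas. (Our account of these last two proofs rests on \cite[\S\S1--2]{GGI}.)

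We start from the same differential form as \cite{GGI}, and nothing in Section \ref{sec:setup} is new. Integration of this form over noncompact curves goes back to Funke \cite{Fun}; see also Garc\'ia \cite{Gar23}. In those papers the cusp is controlled by a further Poisson summation. Its integrals over compact chains with boundary are studied by Funke and Kudla \cite{FK}. Our contribution is the treatment of the cusp by Lemma \ref{lem:rigid} and the change of variables in Proposition \ref{prop:constant}. It requires no compactification, vanishing theorem, Green current or auxiliary level, and the only estimate at the cusp is a termwise Gaussian bound.

\subsection*{Outline of the proof}
The theta form is a sum over pairs $(u,w)$ of vectors in $\Z^{2g}$, and the exponent of $q^{1/N}$ is their symplectic product. Pair it with a compactly supported closed form on $\cA_g(N)$, and integrate over the modular curve up to height $T$. The result transforms like a modular form for every $T$. The terms with $u\neq0$ decay exponentially at the cusp, and as $T\to\infty$ they yield the nonconstant part of $F_N$. The terms with $u=0$ do not decay, but they depend only on $\im\tau$. Comparing the transformation law at $\tau$ and at $-\bar\tau$ shows that the zeroth Fourier coefficient must converge too, and that its limit is a constant. We find the constant by letting $\im\tau\to\infty$.

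\section{Noether--Lefschetz loci and the theta form}\label{sec:setup}

\subsection{The cycles as zero loci}
Write $a\in\R^{2g}$ as $(a',a'')\in\R^g\times\R^g$, and let $\omega(a,b)=a'\cdot b''-a''\cdot b'$. For $Z\in\fH_g$, the isomorphism $a\mapsto a_Z=a'+Za''\in\C^g$ gives $\R^{2g}$ a complex structure $J_Z$ and a norm $|a|^2=\omega(a,J_Za)$. It makes $\R^{2g}/\Z^{2g}$ a principally polarized abelian variety with a level-$N$ structure, and $\cA_g(N)=[\Gamma_g(N)\backslash\fH_g]$ for the principal congruence subgroup $\Gamma_g(N)\subset\Sp_{2g}(\Z)$. In genus one we write $z=x+iy\in\fH$ and $\dd\mu=y^{-2}\dd x\wedge\dd y$.

Let $L=\Hom(\Z^2,\Z^{2g})$ and $V=L_\R$, so that $L/NL=A_N$. We write $v\in V$ as its pair of columns $(u,w)$, and set $Q(v)=\frac12(v,v)=\omega(u,w)$. Then $L$ is even and unimodular of signature $(2g,2g)$. (The opposite convention for the Weil pairing changes the sign of the symplectic forms on both $\Z^2$ and $\Z^{2g}$, and gives the same $Q$.) The group $G=\SL_2(\R)\times\Sp_{2g}(\R)$ acts on $V$ by $v\mapsto\gamma'v\gamma^{-1}$. It acts transitively on $\fH\times\fH_g$ by transport of complex structures.

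At $(z,Z)$, split $v=v^++v^-$ into its complex linear and antilinear parts. This is an orthogonal decomposition $V=V^+\oplus V^-$ into a positive and a negative definite subspace. Put
\[
\|v\|^2=(v^+,v^+)-(v^-,v^-)=2Q(v)+2\|v^-\|^2 .
\]
At $z=i$ we have $\|v^\pm\|^2=\frac12|u\mp J_Zw|^2$. The matrix $\gamma_z=y^{-1/2}\left(\begin{smallmatrix}y&-x\\0&1\end{smallmatrix}\right)$ carries $J_i$ to $J_z$, so in general
\begin{equation}\label{eq:norm}
v\gamma_z=\Bigl(\sqrt y\,u,\ \frac{w-xu}{\sqrt y}\Bigr),\qquad \|v\|^2=y|u|^2+\frac{|w-xu|^2}{y}.
\end{equation}

The spaces $V^-$ form a $G$-equivariant Euclidean bundle $\cN$ on $\fH\times\fH_g$. Projecting the trivial connection of $V$ gives it a metric connection $\nabla$. Each $v\in V$ defines a section $s_v=v^-$, whose zero locus we call $X_v$. The map $v\mapsto w_Z-zu_Z\in\C^g$ has kernel $V^+$. It identifies $\cN$ with $\E_1^\vee\otimes\E_g^\vee$, the Hodge bundle of type $(-1,1)$ of the polarized variation of Hodge structure $V$. We give $\cN$ the complex orientation. As in any polarized variation, the projected connection is the Chern connection of the Hodge metric. Since $c_1(\E_1)=\dd\mu/4\pi$ as a form, the Euler form of $\cN$ is
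\begin{equation}\label{eq:euler}
c_g(\E_1^\vee\otimes\E_g^\vee)=(-1)^g\Bigl(c_g(\E_g)+\frac{\dd\mu}{4\pi}\wedge c_{g-1}(\E_g)\Bigr).
\end{equation}

A vector $v\in L$ induces a homomorphism of complex tori exactly when $v^-=0$, and the polarization then pulls back to degree $Q(v)$. Thus, as in \cite[\S4]{GL},
\begin{equation}\label{eq:NL}
\NL^b_{g,d}(N)=\Bigl[\bigl(\Gamma(N)\times\Gamma_g(N)\bigr)\Big\backslash\coprod_{v\in L,\ Q(v)=d,\ v\equiv b}X_v\Bigr].
\end{equation}

\begin{lemma}[cf.\ {\cite[\S2]{GGI}, \cite[\S2.2]{Yao}}]\label{lem:transverse}
For $v\neq0$, the section $s_v$ is transverse to zero, and $X_v\to\fH$ is a submersion.
\end{lemma}
\begin{proof}
The section is the holomorphic function $(w'-zu')+Z(w''-zu'')$. At a zero we have $w''-zu''\ne0$. Otherwise $w=zu$ in $\C^{2g}$, which forces $v=0$ because $z\notin\R$. A symmetric matrix can send a nonzero vector to any vector, so the derivative in $Z$ alone is surjective.
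\end{proof}

\subsection{The Thom form}
Let $\xi_1,\dots,\xi_{2g}$ be the fibre coordinates on $\cN$ in a local oriented orthonormal frame, and let $\Omega$ be the curvature matrix. Mathai and Quillen \cite{MQ} (see also \cite[\S1.6]{BGV}) showed that
\begin{equation}\label{eq:U}
U=e^{-2\pi|\xi|^2}\sum_{I}\operatorname{sgn}(I,I^c)\,2^{|I|/2}\,(\nabla\xi)^I\wedge\Pf(\Omega_{I^c}/2\pi)
\end{equation}
is a closed $2g$-form on the total space, independent of the frame. Here $I$ runs over the subsets of $\{1,\dots,2g\}$ of even size. With $R$ the radial vector field on the fibres, put
\[
\varphi(v)=s_v^*U,\qquad \psi(v)=s_v^*\iota_RU .
\]
These forms on $\fH\times\fH_g$ depend $G$-equivariantly on $v$, and $\varphi(0)$ is the Euler form \eqref{eq:euler}. We measure forms in a $G$-invariant Riemannian metric.

\begin{lemma}\label{lem:thom}
The following hold for $v\in V$ and $r>0$.
\begin{enumerate}
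\item[(a)] $|\varphi(v)|+|\psi(v)|\leq Ce^{2\pi Q(v)-\|v\|^2}$, with $C$ independent of $v$ and $(z,Z)$.
\item[(b)] $r\,\partial_r\varphi(rv)=\dd\psi(rv)$.
\item[(c)] Let $v\ne0$, and let $\beta$ be a bounded measurable form with compact support that is continuous at almost every point of $X_v$. Then $\int\varphi(rv)\wedge\beta\to\int_{X_v}\beta$ as $r\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
At a fixed point, both forms are polynomials in $v$ times $e^{-2\pi\|v^-\|^2}=e^{2\pi Q(v)-\pi\|v\|^2}$. This gives (a) at that point, and equivariance gives it everywhere. Part (b) is Cartan's formula $\mathcal L_RU=\dd\iota_RU$. For (c), let $\xi$ now denote the coordinates of $s_v$. Locally, for $r\geq1$,
\[
\varphi(rv)=e^{-2\pi r^2|\xi|^2}\bigl((2r^2)^g\,\dd\xi_1\wedge\dots\wedge\dd\xi_{2g}+O(r^{2g}|\xi|+r^{2g-2})\bigr).
\]
This tends to zero locally uniformly off $X_v$. Near $X_v$, Lemma \ref{lem:transverse} shows that the $\xi_i$ are normal coordinates, and they induce the complex orientation because $s_v$ is holomorphic. Substitute $\xi/r$ for $\xi$, and use dominated convergence and $\int_{\R^{2g}}2^ge^{-2\pi|\xi|^2}\dd\xi=1$.
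\end{proof}

\subsection{The transformation law}\label{sub:theta}
The Weil representation on $\C[A_N]$ is given by
\[
\rho\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\ee_b=e^{2\pi iQ(b)/N}\ee_b,\qquad
\rho\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\ee_b=N^{-2g}\sum_{b'}e^{-2\pi i(b,b')/N}\ee_{b'}.
\]
From now on $t=\im\tau$ and $r=\sqrt{t/N}$. All we need from Kudla--Millson theory is the following pointwise identity.

\begin{theorem}[Kudla--Millson]\label{thm:KM}
At each point of $\fH\times\fH_g$, the series
\[
\Theta(\tau)=\sum_{v\in L}\varphi(rv)\,q^{Q(v)/N}\,\ee_{v\bmod N}
\]
satisfies $\Theta(\gamma\tau)=(c\tau+d)^{2g}\rho(\gamma)\Theta(\tau)$ for all $\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$.
\end{theorem}

This is the transformation law of the theta form of \cite{KM} for the lattice $\sqrt N L$. Indeed, $2^{-g}e^{-2\pi Q(v)}\varphi(v)$ is the pullback of their Schwartz form, by the main theorem of \cite{Bra}; see also \cite{Gar18}.

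\begin{remark}
The law can also be checked directly. Let $\theta_i$ be the $V^+$-component of the differential of the $i$th frame vector. Then $s_v^*\nabla\xi_i=-(v,\theta_i)$ and $\Omega_{ij}=-(\theta_i,\theta_j)$. So \eqref{eq:U} says that $\varphi(v)=2^ge^{-2\pi\|v^-\|^2}(e^{-\Delta/8\pi}p)(v)$, where $p(v)=(v,\theta_1)\wedge\dots\wedge(v,\theta_{2g})$ and $\Delta$ is the Laplacian of $V^+$. Hence $\Theta$ is $(2t)^g$ times the Siegel theta function of a homogeneous polynomial of degree $2g$ on $V^+$. By Poisson summation, that function has weight $(3g,g)$ and type $\rho$ \cite[Theorem 4.1]{Bor}.
\end{remark}

\section{Truncated theta integrals}\label{sec:truncated}

\subsection{Truncation}
Fix a closed compactly supported form $\eta$ on the orbifold $\cA_g(N)$, of degree complementary to $2g-2$. Write $\langle\alpha,\eta\rangle=\int_{\cA_g(N)}\alpha\wedge\eta$, and denote the lift of $\eta$ to $\fH_g$ by the same letter. Choose $\chi\in C_c^\infty(\fH_g)$ with $\sum_{\gamma\in\Gamma_g(N)}\gamma^*\chi=1$ on the support of $\eta$, and let $K=\operatorname{supp}\chi$. Let $\cD=\{|x|\leq\frac12,\ |z|\geq1\}$ and $\cD_T=\cD\cap\{y\leq T\}$. For $1<T\leq\infty$, put
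\[
P_T(v)=\frac12\int_{\cD_T\times\fH_g}\varphi(v)\wedge\chi\eta\quad(v\in V),\qquad
\mm(v)=\sum_{\gamma\in\SL_2(\Z/N\Z)}\ee_{v\gamma}\quad(v\in L).
\]
The integral $P_\infty(v)$ converges by Lemma \ref{lem:thom}(a), as $\cD$ has finite area.

The weight $\mm$ lets us use the single domain $\cD$ at every level. Indeed, the $\Gamma(N)$-translates of $\frac12\sum_{\gamma\in\Gamma(N)\backslash\SL_2(\Z)}1_{\gamma\cD}$ sum to $1$ off a null subset of $\fH$. The preimage of that subset in $X_v$ is null by Lemma \ref{lem:transverse}. Integrating $\eta$ over \eqref{eq:NL} and moving each $\gamma\cD$ back to $\cD$ therefore gives
\begin{equation}\label{eq:alpha}
\sum_b\langle\alpha_{d,b}(N),\eta\rangle\,\ee_b=\frac12\sum_{Q(v)=d}\mm(v)\int_{X_v\cap(\cD\times\fH_g)}\chi\eta\qquad(d>0).
\end{equation}
Here and below, sums over $v$ are over $L$.

For $T<\infty$, define
\[
I_T(\tau)=\sum_{v}P_T(rv)\,q^{Q(v)/N}\mm(v).
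\]
This is obtained by integrating $\frac12\Theta(\tau)\wedge\chi\eta$ over the compact set $\cD_T\times K$ and applying the operator $\ee_b\mapsto\sum_\gamma\ee_{b\gamma}$. The operator commutes with $\rho$, because each $\gamma$ is an isometry of $A_N$. Hence \emph{$I_T$ satisfies the transformation law of Theorem \ref{thm:KM}}.

On $\cD$ we have $|x|\leq\frac12$ and $y^2\geq\frac34$, so \eqref{eq:norm} gives
\begin{equation}\label{eq:lower}
\|v\|^2\geq\tfrac12\bigl(y|u|^2+y^{-1}|w|^2\bigr).
\end{equation}
The norms $|\cdot|$ for $Z\in K$ are uniformly equivalent. Summing over $u$ and $w$ separately, we get
\begin{equation}\label{eq:decay}
\sum_{v:\,u\neq0}e^{-r^2\|v\|^2}=O(y^ge^{-\varepsilon y})\quad\text{on }\cD\times K,
\end{equation}
where $\varepsilon>0$ and the implied constant are locally uniform in $r>0$.

\subsection{Automatic convergence of the zeroth coefficient}
The bound \eqref{eq:decay} omits the vectors with $u=0$. They have $Q(v)=0$, so the next lemma will take care of them. Its second half is the familiar argument with the Maass lowering operator.

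\begin{lemma}\label{lem:rigid}
Let $k\geq4$ be even, let $W$ be a finite-dimensional complex vector space, and let $\sigma\in\GL(W)$. Suppose that functions $I_T(\tau)=f_T(\tau)+c_T(\im\tau)$ from $\fH$ to $W$ satisfy $I_T(-1/\tau)=\tau^k\sigma I_T(\tau)$. If $f_T$ converges pointwise to a holomorphic function as $T\to\infty$, then $c_T$ converges pointwise to a constant.
\end{lemma}
\begin{proof}
The transformation law reads
\[
\tau^k\sigma c_T(t)-c_T(t/|\tau|^2)=f_T(-1/\tau)-\tau^k\sigma f_T(\tau),
\]
and the right side tends to a holomorphic function $\delta(\tau)$. The points $\tau$ and $-\bar\tau$ have the same imaginary part and the same modulus. Subtracting the identities at these two points gives
\[
(\tau^k-\bar\tau^k)\,\sigma c_T(t)\longrightarrow\delta(\tau)-\delta(-\bar\tau).
\]
On the ray $\arg\tau=\pi/(2k)$ the factor $\tau^k-\bar\tau^k$ is nonzero, and $t$ takes every positive value. So $c_T$ converges pointwise to a smooth function $c$, and $\tau^k\sigma c(t)-c(t/|\tau|^2)=\delta(\tau)$ on $\fH$. Applying $\partial/\partial\bar\tau$ and dividing by $\frac i2\tau^2$, we find
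\[
\tau^{k-2}\sigma c'(t)=|\tau|^{-4}c'(t/|\tau|^2).
\]
The same subtraction now gives $(\tau^{k-2}-\bar\tau^{k-2})\,\sigma c'(t)=0$. Since $k>2$, the first factor is nonzero on the same ray. Thus $c'=0$.
\end{proof}

\section{Computation of the Fourier coefficients}\label{sec:coefficients}

For $d\in\Z$ and $1<T\leq\infty$, put
\[
a_{d,T}(r)=\sum_{Q(v)=d,\ u\neq0}P_T(rv)\,\mm(v),\qquad f_T(\tau)=\sum_{d\neq0}a_{d,T}(r)\,q^{d/N}.
\]
Lemma \ref{lem:thom}(a) gives $|\varphi(rv)q^{Q(v)/N}|\leq Ce^{-r^2\|v\|^2}$. By \eqref{eq:decay}, these sums and the integrals in them converge absolutely, even for $T=\infty$. In particular $a_{d,T}\to a_{d,\infty}$ and $f_T\to f_\infty$ pointwise. The condition $u\neq0$ is automatic when $d\neq0$. For $T<\infty$ we therefore have $I_T(\tau)=f_T(\tau)+c_T(t)$, where
\begin{equation}\label{eq:cT}
c_T(t)=m_NP_T(0)\,\ee_0+a_{0,T}(r)+B_T(r),\qquad B_T(r)=\sum_{v=(0,w)\neq0}P_T(rv)\,\mm(v).
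\end{equation}

\subsection{The nonconstant coefficients}

\begin{proposition}\label{prop:nonconstant}
As $r\to\infty$, the function $a_{d,\infty}(r)$ tends to $\sum_b\langle\alpha_{d,b}(N),\eta\rangle\ee_b$ if $d>0$, and to $0$ if $d\leq0$. If $d\neq0$, it is independent of $r$.
\end{proposition}
\begin{proof}
Regard $a_{d,\infty}(r)$ as an integral over pairs consisting of a vector $v$ and a point of $\cD\times K$. On the pairs with $\|v\|^2>2\pi d$, the bound $|\varphi(rv)|\leq Ce^{-r^2(\|v\|^2-2\pi d)}$ decreases to zero as $r\to\infty$. It is integrable at $r=1$ by \eqref{eq:decay}, so these pairs contribute nothing in the limit. For $d\leq0$ there are no other pairs.

For $d>0$, the inequality \eqref{eq:lower} and the condition $u\neq0$ bound $y$, $u$ and $w$ on the remaining pairs. For each of the finitely many $v$ that occur, apply Lemma \ref{lem:thom}(c) to $\chi\eta$ times the indicator function of $\{z\in\cD,\ \|v\|^2\leq2\pi d\}$. On $X_v$ we have $\|v\|^2=2d<2\pi d$, so this form is continuous at all points of $X_v$ outside the null set over $\partial\cD$. The limit is the right side of \eqref{eq:alpha}.

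Now let $d\neq0$. The sums $\sum_{Q(v)=d}\varphi(rv)\mm(v)$ and $\sum_{Q(v)=d}\psi(rv)\mm(v)$ converge locally uniformly with all derivatives, and are invariant under $\SL_2(\Z)\times\Gamma_g(N)$. So they are forms on $\cA_1\times\cA_g(N)$. For $T<\infty$, let $M_T\subset\cA_1$ be the image of $\cD_T$. Then $a_{d,T}(r)$ is the orbifold integral of the first sum against $\eta$ over $M_T\times\cA_g(N)$. Since $\eta$ is closed with compact support, Lemma \ref{lem:thom}(b) and Stokes' theorem give
\[
a_{d,T}(r_2)-a_{d,T}(r_1)=\int_{r_1}^{r_2}\biggl(\int_{\partial M_T\times\cA_g(N)}\sum_{Q(v)=d}\mm(v)\,\psi(rv)\wedge\eta\biggr)\frac{\dd r}{r}.
\]
By Lemma \ref{lem:thom}(a) and \eqref{eq:decay}, the right side is $O(T^ge^{-\varepsilon T})$. Let $T\to\infty$.
\end{proof}

It follows that
\begin{equation}\label{eq:f}
f_\infty(\tau)=\sum_{d>0}\sum_b\langle\alpha_{d,b}(N),\eta\rangle\,q^{d/N}\ee_b .
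\end{equation}
This power series in $q^{1/N}$ converges for every $\tau\in\fH$, so $f_\infty$ is holomorphic.

\subsection{The constant term}

\begin{proposition}\label{prop:constant}
If $g\geq2$, then $\lim_{T\to\infty}c_T(t)=\langle\alpha_{0,0}(N),\eta\rangle\,\ee_0$ for every $t>0$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:rigid} with $k=2g$, the limit exists and is a constant $c$. The first two terms of $c_T$ in \eqref{eq:cT} converge, so $B_T(r)$ has a limit $B_\infty(r)$, and
\begin{equation}\label{eq:c}
c=m_NP_\infty(0)\,\ee_0+a_{0,\infty}(r)+B_\infty(r)\qquad\text{for all }r>0.
\end{equation}

We claim that $B_\infty(r)\to0$ as $r\to\infty$. Write the fibre integral of $\varphi(v)\wedge\chi\eta$ over $\fH_g$ as $\Phi(v,z)\,\dd\mu$. Equivariance gives $\Phi(v,z)=\Phi(v\gamma_z,i)$, and $v\gamma_z=v/\sqrt y$ when $u=0$, by \eqref{eq:norm}. Put
\[
H(s)=\frac12\sum_{v=(0,w)\neq0}\Phi(\sqrt s\,v,i)\,\mm(v).
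\]
By Lemma \ref{lem:thom}(a), $H$ is continuous on $(0,\infty)$ and tends to $0$ as $s\to\infty$. Substituting $s=r^2/y$ on the rectangle $1\leq y\leq T$, we get
\[
B_T(r)=\int_{\cD_T}H(r^2/y)\,\dd\mu=\int_{\cD_1}H(r^2/y)\,\dd\mu+\frac1{r^2}\int_{r^2/T}^{r^2}H(s)\,\dd s .
\]
We already know that the left side converges as $T\to\infty$. Hence the improper integral of $H$ converges at $0$, and
\[
B_\infty(r)=\int_{\cD_1}H(r^2/y)\,\dd\mu+\frac1{r^2}\int_0^{r^2}H(s)\,\dd s .
\]
Both terms tend to zero as $r\to\infty$, because $H(s)\to0$. This proves the claim.

We also have $a_{0,\infty}(r)\to0$ by Proposition \ref{prop:nonconstant}. Letting $r\to\infty$ in \eqref{eq:c} gives $c=m_NP_\infty(0)\ee_0$. Finally, $c_g(\E_g)\wedge\eta=0$ for degree reasons, and $\cD$ has area $\pi/3$. So \eqref{eq:euler} yields
\[
P_\infty(0)=\frac12\cdot\frac{(-1)^g}{4\pi}\cdot\frac\pi3\,\langle\lambda_{g-1},\eta\rangle=\frac{(-1)^g}{24}\langle\lambda_{g-1},\eta\rangle.\qedhere
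\]
\end{proof}

\section{Modularity of the series}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:f} and Proposition \ref{prop:constant},
\[
\langle F_N(\tau),\eta\rangle=\lim_{T\to\infty}I_T(\tau)\qquad(\tau\in\fH).
\]
The left side is a convergent power series in $q^{1/N}$, and it inherits the transformation law of the $I_T$. It is therefore a holomorphic modular form of weight $2g$ for $\rho$.

The space $H^{2g-2}(\cA_g(N),\Q)$ is finite-dimensional, being a cohomology group of the quasi-projective coarse space. By Poincar\'e duality for oriented orbifolds, each linear functional on it is $\langle\,\cdot\,,\eta\rangle$ for some $\eta$. So the coordinates of $F_N$ in a rational basis are modular forms, and their coefficients are rational because the classes $\alpha_{d,b}(N)$ are. The last assertion holds because $\rho$, the Weil representation of an even lattice of level $N$ and signature $(2g,2g)$, factors through $\SL_2(\Z/N\Z)$.
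\end{proof}

\begin{remark}
The hypothesis $g\geq2$ enters only in the last line of the proof of Lemma \ref{lem:rigid}. That line fails in weight $2$, as $E_2(\tau)-3/(\pi t)$ shows. The theorem fails there too: for $g=N=1$ the series is $-E_2/24$.
\end{remark}

\end{document}
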